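\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bA}{{\mathbf A}}\newcommand{\bC}{{\mathbf C}}
\newcommand{\bP}{{\mathbf P}}\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bZ}{{\mathbf Z}}\newcommand{\bD}{{\mathbf D}}
\newcommand{\bn}{{\mathbf n}}\newcommand{\bm}{{\mathbf m}}
\newcommand{\be}{{\mathbf e}}\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\cB}{{\mathcal B}}\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}\newcommand{\cN}{{\mathcal N}}
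\newcommand{\cP}{{\mathcal P}}\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Ql}{\overline{\mathbf Q}_\ell}\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hur}{Hur}\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[The distribution of rings of integers]{On the distribution of rings of integers as Galois modules over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G$ be any finite group and $K$ any global function field of large characteristic. We find the limiting distribution of the Galois module structure of the integers in $G$-extensions of $K$ in which every inertia class occurs with positive frequency. The result concerns isomorphism classes of modules, and not only their classes in a class group.
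\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve over a finite field $k=\mathbf F_q$ of characteristic $p$, and put $K=k(X)$. Fix a non-trivial finite group $G$ whose order $e$ is prime to $p$. A $G$-Galois algebra over $K$ is the same thing as a $G$-cover $\pi:Y\to X$. Its rings of integers form a sheaf $\pi_*O_Y$, which is locally free of rank one over $O_X[G]$. On an affine open subset $\Spec O$ of $X$, this sheaf gives a class in the locally free class group $\Cl(OG)$. Such classes are called \textit{realisable}, and they form a set $\cR(OG)$.

On the whole of $X$ the sheaf is a much finer invariant. It consists of a vector bundle $E_\chi=(\pi_*O_Y\otimes V_\chi)^G$ for each irreducible character $\chi$, and the class group sees only the determinants of these bundles. The bundles themselves correspond to the shapes of the isotypic lattices in the ring of integers of a number field.

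\begin{question}\label{Q}
Which $O_X[G]$-modules arise in this way, and with what frequency, as the number of branch points tends to infinity?
\end{question}

Most earlier work concerns number fields. For abelian $G$, McCulloh \cite{Mc} described the realisable classes by a Stickelberger map, and so showed that they form a group. This is expected for all $G$, and Agboola and McCulloh \cite{AM} proved it for groups of odd order under conditions on the base field. Equidistribution among the realisable classes is due to Foster \cite{Fo} for elementary abelian groups, and to Agboola \cite{A} for all abelian groups, with extensions ordered by the product of the ramified primes. The latter paper also proposes the function field problem. For extensions of degree at most five, one knows equidistribution of Steinitz classes \cite{BSW} and of shapes \cite{BH}; these results use parametrisations special to those degrees. In geometry, Tschirnhausen bundles have been realised up to twist \cite{DP}, and there are stability theorems for the bundles of general covers \cite{CLV,LLi}.

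We shall answer Question \ref{Q} for every $G$ and every $X$, when $p$ is large and the ramification is balanced. Put $G(-1)=\Hom(\mu_e,G)$, and let $\cC$ be its set of non-trivial conjugacy classes. The \textit{type} of a cover is $\bn=(n_c)_{c\in\cC}$, where $n_c$ is the number of geometric branch points with inertia class $c$. We write $n=\sum n_c$, so that $q^n$ is the norm of the product of the ramified primes. A type is \textit{$\ve$-balanced} if $n_c\geq\ve n>0$ for all $c$. A cover of such a type is geometrically connected, since by Jordan's lemma no proper subgroup of $G$ meets every conjugacy class.

In Section \ref{S:group} we define a connected reductive $k$-group $H\supset G$, which we call the \textit{Stickelberger group}. Each cover $Y$ gives an $H$-bundle $P_Y$, which determines the module $\pi_*O_Y$. Covers of type $\bn$ give bundles in a single component $\Bun_H^\bn$. Let $\mu_\bn$ be the probability measure on $\Bun_H^\bn(k)$ for which the mass of $P$ is proportional to $1/|\Aut P|$. Let $N(\bn)$ be the number of $G$-extensions of $K$ of type $\bn$, and $N(P)$ the number with $P_Y\simeq P$.

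\begin{Thm}\label{T:A}
Given $G$ and $\ve>0$, there are $p_0$ and $\delta>0$ with the following property. For every curve $X$ over a finite field of characteristic $p>p_0$, and every $\ve$-balanced type $\bn$ with $N(\bn)\neq0$,
\[
\sum_{P\in\Bun_H^\bn(k)}\left|\frac{N(P)}{N(\bn)}-\mu_\bn(P)\right|=O_X(q^{-\delta n}).
\]
Moreover $N(\bn)\neq0$ if $n_c=je\cdot\#c$ for all $c$ and $j$ is large.
\end{Thm}

Here $q$ is fixed, and $p_0$ does not depend on the genus. The group $H$ is nearly as large as it could be. Call an irreducible character $\chi$ \textit{exceptional} if $\chi(1)>1$ and $G/\ker\chi$ acts freely on $V_\chi\setminus0$. Simple groups and symmetric groups have no such characters.

\begin{Thm}\label{T:B}
In Theorem \ref{T:A}, suppose that $q\equiv1\pmod e$. Up to $O_X(q^{-\delta n})$ in total variation, the bundles $E_\chi$ for non-exceptional $\chi$ have the following joint distribution. Given their determinants, they are independent, and $E_\chi\simeq E$ with probability proportional to $1/|\Aut E|$.
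\end{Thm}

Passing to determinants gives analogues of the theorems of McCulloh and Agboola for all finite groups.

\begin{Thm}\label{T:C}
Suppose that $p$ is large in terms of $G$ and $\ve$, and that $X\setminus\Spec O$ supports a divisor of degree one. Then $\cR(OG)$ is a subgroup of $\Cl(OG)$, namely the image of the Stickelberger homomorphism \eqref{E:theta}. The extensions of $\ve$-balanced type $\bn$ become equidistributed in it as $n\to\infty$.
\end{Thm}

The Euler products used in \cite{Fo} and \cite{A} are not available for general $G$, and we argue geometrically. The determinants are governed by the topology of Hurwitz spaces, and for them we rely on the work of Landesman and Levy \cite{LL1}. The bundles themselves vary with the positions of the branch points, and need a different idea. We compare two fibres of $Y\mapsto P_Y$ directly. By a Lefschetz theorem, their cohomology in low degrees can be compared near the locus where some of the branch points have collided in many clusters of fixed size. Each cluster acts on the bundle by a non-constant family of Hecke modifications. We show that each such family raises by one the first degree in which the two fibres can differ.

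The passage from cohomology to point counts follows a pattern familiar from \cite{EVW} and \cite{ST}. The first step of Section \ref{S:move} is the standard calculation for isomonodromic deformations (see \cite{BHH,LLi}). The use of exactness properties of Hecke functors in Section \ref{S:hecke} is in the spirit of \cite{Ga}.

The paper is arranged as follows. In Section \ref{S:group} we define and compute $H$. In Section \ref{S:move} we show that $Y\mapsto P_Y$ is smooth outside a set of large codimension. Sections \ref{S:cluster} and \ref{S:hecke} deal with clusters and their Hecke modifications, and in Section \ref{S:fibres} we compare the fibres. The determinants are treated in Section \ref{S:ab}. We prove the three theorems in Section \ref{S:equi}, and in Section \ref{S:further} we say what remains open.
\medskip

\noindent{\bf Notation and conventions.}
The constants in $O(\cdot)$ depend only on $G$. Those in $O_X(\cdot)$ and $\gg_X$ may also depend on $X$ and $\ve$. From now on $\bn$ is $\ve$-balanced, $p$ is large in terms of $G$ and $\ve$, and $n$ is large in terms of $G$, $\ve$ and $X$.

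We write $\cH$ for the Hurwitz stack of covers of type $\bn$, which is smooth of dimension $n$, and $\beta:\cH\to S=\prod_c\Sym^{n_c}X$ for the branch map. We put $\cB=\Bun_H$ and $d=\dim\cB$. If $P$ is an $H$-bundle and $V$ a representation, $V_P$ is the associated vector bundle. We put $a(P)=h^0(X,\fh_P)\geq\dim\Aut P$, where $\fh$ is the Lie algebra of $H$.

Cohomology is taken over an algebraically closed field with coefficients in $\Ql$, and all functors are derived. On a smooth stack we shift the perverse $t$-structure so that local systems lie in its heart. Then ${}^pD^{\geq a}$ is preserved by smooth pullback, by smooth pushforward, and by restriction to smooth closed subvarieties \cite[\S4]{BBD}. An object of ${}^pD^{\geq a}$ has stalks in degrees $\geq a$, and its cohomology with supports in codimension $\geq r$ lies in degrees $\geq a+r$.

\section{The Stickelberger group}\label{S:group}

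We regard $(kG)^\times$ as an algebraic group, and let $T_0$ be the $k$-torus with cocharacter lattice $\bZ^\cC$. For $s\in G(-1)$ and $0\leq a<e$, put
\[
\be_a(s)=\frac1e\sum_{\zeta\in\mu_e}\zeta^{-a}s(\zeta),\qquad \log s=\sum_a\frac ae\,\be_a(s).
\]
In characteristic zero, $\chi(\log s)$ is McCulloh's Stickelberger pairing. Write $[s]\in\bZ^\cC$ for the class of $s$, with $[1]=0$.

\begin{definition}
The \textit{Stickelberger group} $H\subset(kG)^\times\times T_0$ is generated by the images of the cocharacters
\[
\lambda_s(w)=\Big(\sum_aw^a\be_a(s),\ [s](w^e)\Big),\qquad s\in G(-1).
\]
We put $\ell_s=e^{-1}d\lambda_s(1)=(\log s,[s])\in\fh$. We write $H'$ for the derived group, and $T=H/H'$.
\end{definition}

The Galois group permutes the $\lambda_s$, so $H$ is defined over $k$. It contains $G$, since $\lambda_s|_{\mu_e}=s$.

\begin{proposition}\label{P:group}
Over an algebraically closed field of large characteristic, the following hold.

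(a) $H$ is reductive. Its Lie algebra is generated by the $\ell_s$, and has a non-degenerate invariant symmetric form.

(b) $H'$ is the product of $\SL(V_\chi)$ for each non-exceptional $\chi$, one copy of $\SL(V_\chi)$ for each exceptional pair $\chi\neq\overline\chi$, and $\Sp(V_\chi)$ for each exceptional $\chi=\overline\chi$. In particular it is simply connected.

(c) The cocharacter lattice of $T$ is $L=\ker(\bZ^\cC\to G^{\mathrm{ab}}(-1))$.

(d) Suppose that $v\in\bigwedge^m\fh$ spans a $G$-stable line. Then the largest weight of $\lambda_s$ occurring in $v$ is non-negative, and it is zero only if $\lambda_s$ fixes $v$.
\end{proposition}

\begin{proof}
All the statements spread out from characteristic zero, so we work over $\bC$. The $\ell_s$ generate $\fh$, and they are self-adjoint for the standard hermitian structure. This gives (a).

(b) Let $\fh_1\subset\bC G$ be the Lie algebra generated by the $\log s$, and let $\fk$ be the span of the elements $g-g^{-1}$. We first show that $\fk\subset\fh_1$. Working in a cyclic subgroup, we must show that the sawtooth functions $a\mapsto((ja/m))$ span the odd functions on $\bZ/m$. Suppose that an odd $\varphi\neq0$ is orthogonal to them. The Fourier series of the sawtooth gives $\sum_{i\geq1}\widehat\varphi(ij)/i=0$ for all $j$. Choose $j_0$ of least additive order $m'$ with $\widehat\varphi(j_0)\neq0$. Then $i\mapsto\widehat\varphi(ij_0)$ is supported on $(\bZ/m')^\times$, and the Dirichlet series of all its multiplicative translates vanish at $1$. This contradicts the non-vanishing of Dirichlet $L$-functions at $1$.

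Now $\fk$ is the sum of one algebra $\fk_\chi$ for each set $\{\chi,\overline\chi\}$, equal to $\mathfrak{so}(V_\chi)$, $\mathfrak{sp}(V_\chi)$ or $\mathfrak{gl}(V_\chi)$ according to the type of $\chi$ (see \cite{CT}). Also $\fh_1$ is generated by $\fk$ and the elements $\log s+\log s^{-1}=1-\be_0(s)$, which are symmetric under $g\mapsto g^{-1}$. In the summand of $\bC G$ belonging to $\{\chi,\overline\chi\}$, the traceless symmetric elements have no $\fk_\chi$-invariants, and are zero or irreducible under $\fk_\chi$ and $G$ together. So if some $\be_0(s)$ is not scalar on $V_\chi$, they all lie in $\fh_1$, and then $\mathfrak{sl}(V_\chi)\subset\fh_1$. Otherwise $\chi$ is linear or exceptional, and the projection of $\fh_1$ to this summand is $\fk_\chi$ modulo the centre. Finally, an irreducible fixed point free representation of a group of order greater than two is never real \cite[\S7.2]{Wo}.

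(c) The centre of $\fh$ is spanned by the class sums of the $\ell_s$, so $T\to T_0$ is an isogeny. The image of $\lambda_s$ in $T$ is $e[s]$. Hence $\sum[s_i]$ is a cocharacter of $T$ if and only if $\prod s_i(\zeta)\in H'$ for all $\zeta\in\mu_e$. But $G\cap H'=[G,G]$, because linear characters of $G$ extend to $H$.

(d) The number $\langle\ell_sv,v\rangle$ depends only on the class of $s$. The class sum of the $\ell_s$ is central, so this number is zero. It is a positive combination of the weights occurring in $v$.
\end{proof}

\begin{definition}
Let $Y\to X$ be a $G$-cover. Away from the branch points, $P_Y$ is the sheaf of $G$-equivariant maps $Y\to H$. Near a branch point with local parameter $t$, the cover is induced by some $s\in G(-1)$ from the $\mu_e$-cover $w^e=t$. We call this the \textit{Kummer cover} of $s$, and the class of $s$ the inertia class. We extend $P_Y$ over the branch point by declaring $\lambda_s(w)$ to be a regular section.
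\end{definition}

This is independent of the choices and works in families, so it defines a morphism $f:\cH\to\cB$ over $k$. For a representation $V$ of $G$ we have $V_{P_Y}=(\pi_*O_Y\otimes V)^G$; in particular $(kG)_{P_Y}=\pi_*O_Y$. The coordinate characters of $T_0$ give the line bundles $O(-D_c)$, where $D_c$ is the branch divisor of class $c$. We define $\Bun_H^\bn$ and $\Bun_T^\bn$ by requiring these line bundles to have degrees $-n_c$.

The reduced norm identifies $\Cl(OG)$ with the Picard group of the centre of $OG$. On $H$ it factors through $T$, and so it gives a \textit{Stickelberger homomorphism}
\begin{equation}\label{E:theta}
\theta:\Bun_T(k)\to\Cl(OG).
\end{equation}
This carries the $T$-bundle of $Y$ to the class of its ring of integers.

\section{Moving the branch points}\label{S:move}

Let $\bD=(D_c)$ be a point of $S$ with values in an algebraically closed field $\Omega$. Its \textit{codimension} is that of its image in the scheme $S$. Write $\sum D_c=D'+D''$, where $D'$ consists of the points of multiplicity one.

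\begin{proposition}\label{P:move}
There is a constant $\kappa=\kappa(G,\ve)\in(0,\ve/6)$ with the following property. Let $\bD$ have codimension at most $\kappa n$. Let $Y$ be a $G$-cover of $X_\Omega$, \'etale outside $D'+D''$, with inertia class $c$ along $D'\cap D_c$. Let $P$ be a modification of $P_Y$ along $D''$ with $\fh_P\subset\fh_{P_Y}(eD'')$. Then the deformations of $P$ obtained by moving the points of $D'$ span $H^1(X_\Omega,\fh_P)$.

In particular, the open set $\cH^\circ\subset\cH$ on which $f$ is smooth has complement of codimension greater than $\kappa n$.
\end{proposition}

\begin{proof}
Moving $y\in D'$ deforms $P$ by the class of a simple pole at $y$ whose residue, in the frame $\lambda_s(w)$, is a non-zero multiple of $\ell_s$. Say that a rational section of $\fh_P\otimes\omega_X$ is \textit{orthogonal at $y$} if it is regular there and its value in this frame is orthogonal to $\ell_s$. If the proposition fails, Serre duality gives a non-zero section $\phi$ of $\fh_{P_Y}\otimes\omega_X(eD'')$ which is orthogonal at every $y\in D'$. We may now take $P=P_Y$.
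\smallskip

\textit{Step 1: derivations.} The points of $\bD$ generate a field of transcendence degree at least $n-\kappa n$, so $\deg D''\leq2\kappa n$. Let $\Omega_0$ be the algebraic closure of the field generated by the points of $D''$, and $F$ the separable closure of the field generated over $\Omega_0$ by those of $D'$. We may take $Y$ and $\phi$ to be defined over $F$. There is a subset $J\subset D'$, omitting at most $\kappa n$ points, whose local coordinates form a separating transcendence basis of $F/\Omega_0$. It contains at least $\ve n/2$ points of each class. Let $\partial_y$ $(y\in J)$ be the dual derivations. Extend them to $F(Y)$ so that they kill $\Omega_0(X)$. They act on rational sections of $\fh_P\otimes\omega_X$, viewed as equivariant $\fh$-valued forms on $Y$.

At a branch point $y$ write $w^e=t-t(y)$, with $t\in\Omega_0(X)$ \'etale at $y$. Then
\begin{equation}\label{E:dw}
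\partial w=-e^{-1}\,\partial(t(y))\,w^{1-e}.
\end{equation}
So a derivation which fixes $y$ preserves pole bounds and orthogonality at $y$. One which moves $y$ raises the order of a pole by at most one.
\smallskip

\textit{Step 2: a subspace of small height.} Let $\fm\neq0$ be the $F(X)$-span of $\phi$ and its iterated derivatives. It has a basis $\phi=\phi_1,\dots,\phi_m$ in which each term is a derivative of an earlier one. Apart from $O(\kappa n)$ points of $D'$, all the $\phi_i$ are orthogonal at every point of $D'$. The section $v=\phi_1\wedge\dots\wedge\phi_m$ has $O(\kappa n)$ poles. So the line subbundle $M\subset(\bigwedge^m\fh)_P$ which it defines has degree at least $-O(\kappa n)$.

Let $\psi:Y\to\bP(\bigwedge^m\fh)$ be the equivariant map given by $v$. Near a branch point $y$, the bundle $M$ is generated by $w^{j_y}$ times a regular non-vanishing lift of $\psi$, where $j_y=O(1)$. Therefore
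\begin{equation}\label{E:deg}
e\deg M=-\deg\psi^*O(1)-\sum_yj_y .
\end{equation}
In particular $\deg\psi^*O(1)=O(n)$.

Since $\fm$ is stable under the $\partial_y$, they kill all ratios of coordinates of $\psi$. By \eqref{E:dw}, a non-zero function killed by $\partial_y$ has order divisible by $p$ at the points above $y$. Hence:
\begin{quote}
$(*)$ A form of degree at most two with constant coefficients either vanishes on $\psi(Y)$, or vanishes at only $O(n/p)$ of the points above $J$.
\end{quote}

\textit{Step 3: $\fm$ is an ideal.} For each $s\neq1$, at least $\ve n/2$ points above $J$ have inertia $s$. They map to the fixed locus of $s$, which is defined by quadrics. By $(*)$, the line spanned by $v$ is $G$-stable. For $s\in c$, let $a_c$ be the largest weight of $\lambda_s$ occurring in $v$. If $y$ has class $c$, then $j_y=a_c$ unless the component of $\psi$ of that weight vanishes at the relevant point above $y$. So $(*)$ and \eqref{E:deg} give
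\[
\sum_cn_ca_c\leq O(\kappa n+n/p).
\]
The $a_c$ are non-negative integers by Proposition \ref{P:group}(d). If $\kappa$ and $1/p$ are small compared with $\ve$, they all vanish. Then $H$ fixes $v$, so $\fm$ is an ideal.
\smallskip

\textit{Step 4.} Now every $j_y$ is zero, so $\deg M\leq0$ and $v$ has $O(\kappa n)$ zeros. At all but $O(\kappa n)$ points above $J$, the values of the $\phi_i$ therefore span the subspace given by $\psi$, and this subspace is orthogonal to the corresponding $\ell_s$. That is a linear condition on $\psi$. By $(*)$, $\fm$ is orthogonal to every $\ell_s$. Its orthogonal complement is an ideal containing generators of $\fh$, so $\fm=0$. This is a contradiction.
\end{proof}

\section{Clusters of branch points}\label{S:cluster}

In this section we describe what happens to $P_Y$ when branch points collide. We work over an algebraically closed field.

Fix a type $\bm$. Let $\bA^\bm$ be the space of tuples of monic polynomials $F_c(t)$ of degrees $m_c$, and put $F=\prod F_c$. Consider $G$-covers of $\bA^1$ of type $\bm$ with a \textit{framing}, that is, an identification with a Kummer cover over the punctured formal disc at $\infty$. Let $Q$ be a connected component of their moduli scheme. It is finite and \'etale over the locus where $F$ is squarefree. Let $\overline Q$ be the normalisation of $\bA^\bm$ in $Q$. Rescaling $t$ contracts $\overline Q$ to a single point $o$, its \textit{vertex}.

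The universal $G$-torsor extends to $\{F\neq0\}\subset\bA^1\times\overline Q$. Indeed, add the section $\infty$ with an $e$-th root stack structure, and let $j$ be the inclusion of the part over $Q$. The obstruction to extending is a section of $R^1j_*G$. By smooth base change this sheaf comes from $\overline Q$. The fibres over $\overline Q$ are connected, and the framing makes the section trivial along $\infty$.

So $P_Y$ is defined on $\bP^1\times\overline Q$ outside codimension two. Let $V$ be one of the $V_\chi$, or a coordinate character of $T_0$, and let $\overline E_V$ be the reflexive extension of $V_{P_Y}$. Dualising a surjection onto $\overline E_V^\vee$ gives an embedding $\overline E_V\subset O(u)^{\oplus u'}$, and so a map from $Q$ to a Quot scheme. Let $\widetilde Q$ be the normalised closure of $Q$ in the product of $\overline Q$ and these Quot schemes. It is projective and birational over $\overline Q$.

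The universal subsheaves extend all the $V_{P_Y}$ to vector bundles on $\bP^1\times\widetilde Q$. The reduction to $H$ extends by normality, since $((kG)^\times\times T_0)/H$ is affine. The multiplication on $(kG)_{P_Y}$ extends for the same reason. Its discriminant on $\bA^1$ divides $F^e$.

Let $C$ be the reduced fibre of $\widetilde Q$ over $o$, and let $\cK$ be the restriction to $C$ of the direct image of $\Ql$ under $Q\to\widetilde Q$. By normality, $C$ is connected and the zeroth cohomology sheaf of $\cK$ is $\Ql$. On $\Gm\times C$ the cover is a Kummer cover, so the $H$-bundle is trivialised there by some $\lambda_s(w)$. This gives a map $\gamma:C\to\Gr_H$ to the affine Grassmannian.

\begin{definition}
We call $(C,\cK,\gamma)$ a \textit{cluster} of type $\bm$. It is \textit{mobile} if, for every simple factor $H_1$ of $H'$, its image in $\Gr_{H_1^{\mathrm{ad}}}$ is not a point.
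\end{definition}

\begin{lemma}\label{L:mobile}
There is an integer $m_0=m_0(G)$ such that, for large $p$, every cluster of type $(m_0,\dots,m_0)$ is mobile.
\end{lemma}

\begin{proof}
For a fixed type the construction spreads out from characteristic zero, so we work over $\bC$. The components $Q$ then correspond to braid orbits of tuples in $G\setminus\{1\}$. Given $H_1$, choose $V=V_\chi$ on which it acts non-trivially. Call a tuple \textit{rigid} if $\overline E_V$ is locally free on its component.

Suppose that $C$ maps to a point of $\Gr_{H_1^{\mathrm{ad}}}$. Then the lattices in $V((t))$ given by $\gamma$ are all equal. So the closure of $Q$ in the Quot scheme for $V$ over $\overline Q$ has only one point over $o$. By Zariski's main theorem $\overline E_V$ is locally free near $o$, and by rescaling the tuple is rigid.

A consecutive subtuple of a rigid tuple is rigid. To see this, let its branch points collide. Analytically near the limit, $\overline Q$ is the product of a polydisc and the space belonging to the subtuple, and near the collision $\overline E_V$ is pulled back from that space.

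Let $\tau$ be the concatenation of the blocks $(g,\dots,g)$ of length $e$, for all $g\neq1$. Choose $s$ which is not scalar on $V$, and let $\tau'$ be $\tau$ followed by one more block for $s$. If $m_0$ is large, every tuple of type $(m_0,\dots,m_0)$ is braid equivalent to one containing $\tau'$. This is the lemma of Conway and Parker, and also follows from the case $i=0$ of Theorem \ref{T:LL}(a) below. It remains to show that $\tau'$ is not rigid.

Suppose that it is, so that $\tau$ is rigid too. Both tuples generate $G$ and have product $1$, so each is braid equivalent to all its conjugates. Thus $G$ acts on each of the two components by changing the framing. It follows that the lattice at each vertex is $G$-stable, and hence is a power of $t$ times $V[[t]]$. Say it is $t^jV[[t]]$ for $\tau$. In the component of $\tau'$, collapse $\tau$ at $0$ and place the last block at the roots of $t^e-u$. The bundle on $\bA^1$ is then $t^j(t^e-u)^{\log s}V[t]$. Letting $u\to0$, we find that the lattice at the vertex is $t^{j+e\log s}V[[t]]$. Since $s$ is not scalar, this is a contradiction.
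\end{proof}

\begin{proposition}\label{P:stalk}
Let $\cF$ be a constructible complex on $\cB$, and let $\bD\in S(\Omega)$ have codimension at most $\kappa n$. The stalk of $\beta_*f^*\cF$ at $\bD$ is a direct summand of a finite sum of complexes
\begin{equation}\label{E:stalk}
R\Gamma\Big(\prod_zC_z,\ (\boxtimes_z\cK_z)\otimes m^*\cF\Big).
\end{equation}
Here $z$ runs over the points of $D''$, and $(C_z,\cK_z,\gamma_z)$ is a cluster whose type is the vector of multiplicities of $\bD$ at $z$. The map $m$ modifies a fixed $H$-bundle at each $z$ by means of $\gamma_z$.
\end{proposition}

\begin{proof}
Let $R$ be the completed local ring of $S_\Omega$ at $\bD$. Smooth base change extends to regular morphisms by Popescu's theorem, so the stalk is $R\Gamma(\cH_R,f^*\cF)$. Local parameters at all the points $z$ of $\bD$ identify $R$ with the completion of $\prod_z\bA^{\bm_z}$ at the origin.

Choose components $Q_z$, a $G$-cover $Y$ of $X_\Omega$ \'etale outside $\bD$, and at each $z$ an identification of $Y$ with the Kummer cover belonging to $Q_z$. Let $\cQ$ be the base change of $\prod\widetilde Q_z$ to $R$, and $\cQ^\circ$ that of $\prod Q_z$. Modulo any power of the maximal ideal of $R$, the local family at $z$ is the constant Kummer cover away from $t=0$. So we may glue the local algebras and $H$-bundles to those of $Y$. By Grothendieck's existence theorem we obtain an algebra and an $H$-bundle on $X\times\cQ$. They give a map $\cQ\to\cB$, and a map $\cQ^\circ\to\cH_R$ compatible with it. The latter is finite and \'etale, as both sides are so over the locus of reduced divisors.

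These maps $\cQ^\circ\to\cH_R$ are jointly surjective. Indeed, every component of $\cH_R$ has a point over the generic point of an arc along which a fixed configuration at each $z$ shrinks by rescaling. Such a cover extends to an admissible cover, which is determined by its special fibre \cite{ACV}. That fibre consists of gluing data as above together with points of the $Q_z$, and rescaling these points recovers the cover.

A point of $\prod C_z$ gives a bundle $P$ for which $(kG)_P$ is an order in $\pi_*O_Y$. By the bound on the discriminant, its colength at $z$ is at most the multiplicity of $z$ in $eD''$. Hence $\fh_P\subset\fh_{P_Y}(eD'')$. At a point of $D'$ the factor $\widetilde Q_z$ is the affine line which moves that point. So Proposition \ref{P:move} shows that
\[
\cQ\longrightarrow\prod_{z\in D''}\widetilde Q_z\times\cB
\]
is formally smooth at every closed point. It is therefore regular \cite{An}. By base change and the K\"unneth formula, the direct image of $f^*\cF$ from $\cQ^\circ$ to $\cQ$ restricts to $(\boxtimes\cK_z)\otimes m^*\cF$ on the special fibre. Proper base change identifies $R\Gamma(\cQ^\circ,f^*\cF)$ with \eqref{E:stalk}.
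\end{proof}

\section{Hecke modifications}\label{S:hecke}

We continue to work over an algebraically closed field $\Omega$. Let $\Sigma\subset X$ be finite. A \textit{Hecke curve} supported on $\Sigma$ is a map $\bP^1\to\cB$ obtained by modifying a fixed bundle along $\Sigma$, by means of a morphism $\bP^1\to\prod_{x\in\Sigma}\Gr_{H'}$. Its restriction $b:\bA^1\to\cB$ is called a \textit{line}. Note that every morphism $\bA^1\to\Gr_{H'}$ extends to $\bP^1$. We put $\cF_b=b_*j_!\Ql$, where $j:\Gm\to\bA^1$ is the inclusion.

\begin{proposition}\label{P:hecke}
Suppose that $a(P)\leq a$ for all $P$ on the line $b$. Let $(C_i,\cK_i,\gamma_i)$ be mobile clusters placed at distinct points $x_1,\dots,x_r\notin\Sigma$, and let $m:\prod C_i\to\cB$ be the resulting family of modifications of any bundle. Then
\[
H^u\Big(\prod C_i,\ (\boxtimes\cK_i)\otimes m^*\cF_b\Big)=0\qquad\text{for }u<r-a-d.
\]
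\end{proposition}

\begin{proof}
Let $\cB_i$ be the stack of $H$-bundles trivialised to a fixed high order at $x_1,\dots,x_i$. Let $\rho:\cB_i\times C_i\to\cB_i$ be the projection, and let $m:\cB_i\times C_i\to\cB_{i-1}$ be modification at $x_i$. The induced map $\cB_i\times C_i\to\cB_{i-1}\times C_i$ is smooth and surjective with connected fibres. Put
\[
\Phi(\cK,\cF)=\rho_*(\cK\otimes m^*\cF),\qquad\cF_0=\cF_b,\qquad\cF_i=\Phi(\cK_i,\cF_{i-1}).
\]
The cohomology in question is a stalk of $\cF_r$. The fibres of $b$ have dimension at most $a+1$, so $\cF_0\in{}^pD^{\geq-a-d}$. It suffices to show that each step improves this bound by one.
\smallskip

\textit{Step 1: $\Phi$ is left exact,} for the ordinary $t$-structure in $\cK$ and the perverse one in $\cF$. Any $\cK\in D^{\geq0}$ is an iterated extension of complexes $\iota_*\cL[-u]$, where $u\geq0$ and $\cL$ is a local system on a smooth locally closed subset $\iota:C^0\to C_i$. By the K\"unneth formula and smooth base change, $\Phi(\iota_*\cL,\cF)$ is the pushforward of $\cL\otimes m^*\cF$ along the smooth map $\cB_i\times C^0\to\cB_i$. The claim follows.
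\smallskip

\textit{Step 2: orthogonality.} Call a complex on $\cB_i$ \textit{flat} if its cohomology sheaves are constant along all Hecke curves supported on $\Sigma$. We claim that $R\Hom(\cG,\cF_i)=0$ for flat $\cG$. For $i=0$ this holds because $R\Gamma(\bA^1,j_!\Ql)=0$. For $i>0$, the K\"unneth formula and adjunction give, up to shift,
\[
R\Hom(\cG,\cF_i)=R\Hom\big(m_!(\cG\boxtimes\mathbb D\cK_i),\cF_{i-1}\big).
\]
It is enough to see that $m_!(\cG\boxtimes\mathbb D\cK_i)$ is flat. Modifications at $\Sigma$ and at $x_i$ commute. So the base change of $m$ to a Hecke curve is a projection $\bP^1\times W\to\bP^1$, and each $\bP^1\times\{w\}$ maps to a Hecke curve in $\cB_i$ and to a point of $C_i$. By proper base change the cohomology sheaves of $\cG\boxtimes\mathbb D\cK_i$ on $\bP^1\times W$ come from $W$. Their direct images on $\bP^1$ are therefore constant.
\smallskip

\textit{Step 3: descent.} After a shift, suppose that $\cF_{i-1}\in{}^pD^{\geq0}$. Put $\cP={}^pH^0\cF_{i-1}$ and $\cG={}^pH^0\cF_i$. By Step 1, $\cG={}^pH^0\Phi(\Ql,\cP)$. Each point $y\in C_i$ gives a map $m_y:\cB_i\to\cB_{i-1}$ and a restriction map $\cG\to m_y^*\cP$. We claim that the latter is injective.

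Choose an alteration of $C_i$ with smooth projective connected components $C'$. For each of these, let $\cG'$ be the analogue of $\cG$ formed on $\cB_i\times C'$. By Step 1, $\cG$ embeds in the sum of the $\cG'$. On $\cB_i\times C'$ both $\rho$ and $m$ are smooth with connected fibres. By \cite[4.2.6.2]{BBD}, the map $\rho^*\cG'\to m^*\cP$ is injective, and it is the pullback under $m$ of an inclusion into $\cP$. Hence $\cG'\to m_y^*\cP$ is injective for every $y\in C'$. So the kernel of $\cG\to m_y^*\cP$ equals that of $\cG\to\cG'$ for all $y$ in the image of $C'$. Since $C_i$ is connected, all these kernels are equal, and so they vanish.

By \cite[4.2.6.2]{BBD} again, $\cG$ is a pullback under $m_y$ for \textit{every} $y\in C_i$.
\smallskip

\textit{Step 4: $\cG$ is flat.} Let $\cN$ be a fibre of the map from $\cB_i$ to the stack of $T$-bundles with level structure. Let $\widehat\cN\to\cN$ be a corresponding fibre with a full trivialisation at $x_i$. The group $H'(\Omega((t)))$ acts transitively on the isomorphism classes of points of $\widehat\cN$. This is because, on the affine curve $X\setminus x_i$, torsors under inner twists of $H'$ are trivial, and their sections may be prescribed on a finite subscheme \cite{H1}.

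The locus in $\cN$ where $\cG$ has locally constant cohomology sheaves is open and non-empty. The map $m_y$ is smooth from $\cN$ to the corresponding fibre in $\cB_{i-1}$. So by Step 3, the preimage of this locus in $\widehat\cN$ is stable under the stabiliser of $\gamma_i(y)$, for every $y$. By mobility, in each simple factor these stabilisers include two distinct maximal parahoric subgroups. They therefore generate $H'(\Omega((t)))$, and the locus is all of $\cN$. Every Hecke curve lies in some $\cN$, so $\cG$ is flat.

By Step 2 the truncation map $\cG\to\cF_i$ is zero. Hence $\cG=0$.
\end{proof}

\section{Comparing the fibres}\label{S:fibres}

For an $H$-bundle $P$, let $Z_P$ be the fibre of $f$ over $P$. It classifies covers $Y$ together with an isomorphism $P_Y\simeq P$. Let $Z_P^\circ$ be its part over $\cH^\circ$. By Proposition \ref{P:move}, $Z_P^\circ$ is smooth of dimension $n-d$, and
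\begin{equation}\label{E:dim}
\dim(Z_P\setminus Z_P^\circ)\leq(1-\kappa)n+a(P).
\end{equation}

\begin{proposition}\label{P:fibres}
There is a constant $\eta=\eta(G,\ve)>0$ with the following property. If $b$ is a line defined over $k$ on which $a(P)\leq\eta n$, then $H^i_c(Z_{b(0)})$ and $H^i_c(Z_{b(1)})$ are isomorphic Frobenius modules for $i>2(1-\eta)n$.
\end{proposition}

\begin{proof}
Put $\eta=\kappa/(8(m_0|\cC|+1))$, $r=\lfloor8\eta n\rfloor$ and $a=\lfloor\eta n\rfloor+d$. Let $\mathcal E$ be the direct image of $f^*\cF_b$ from $\cH^\circ$ to $S$. It lies in ${}^pD^{\geq-a}$. Choose distinct geometric points $x_1,\dots,x_r$ outside the support of $b$, and let
\[
S'=\{\bD\in S:\ D_c\geq m_0(x_1+\dots+x_r)\text{ for all }c\}.
\]

We pass from $S$ to $S'$ by repeatedly replacing a factor $\Sym^uX$ by $x+\Sym^{u-1}X$, always with $u\geq r$. The complement is the product of the affine variety $\Sym^u(X\setminus x)$ and a smooth projective variety. Push forward to the first factor and apply Artin's vanishing theorem. This shows that the complement has no compactly supported cohomology with coefficients in $\mathcal E$ in degrees below $u-a$. Hence $H^i(S,\mathcal E)\to H^i(S',\mathcal E)$ is injective for $i<r-a$.

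Let $\bD$ be a point of codimension at most $r/2$ in $S'$. It has codimension at most $\kappa n$ in $S$, so $\cH^\circ$ and $\cH$ agree near it. Its multiplicities are exactly $(m_0,\dots,m_0)$ at no fewer than $r/2$ of the $x_i$, and by Lemma \ref{L:mobile} the clusters there are mobile. In \eqref{E:stalk}, project to the product of the remaining clusters, and apply Proposition \ref{P:hecke} to each fibre. We find that the stalk of $\mathcal E$ at $\bD$ vanishes in degrees below $r/2-a$.

So in these degrees the cohomology sheaves of $\mathcal E|_{S'}$ are supported on a closed set of codimension greater than $r/2$. Cohomology with supports in that set vanishes in the same degrees. Therefore
\[
H^i(\cH^\circ,f^*\cF_b)=0\qquad\text{for }i<r/2-a.
\]
By smooth base change, this is the cohomology of $\cH^\circ\times_\cB\bA^1$ relative to $Z^\circ_{b(0)}$. The same holds with $b(1)$ in place of $b(0)$. So the restriction maps, which are defined over $k$, give $H^i(Z^\circ_{b(0)})\simeq H^i(Z^\circ_{b(1)})$ for $i<3\eta n-O_X(1)$. Now use Poincar\'e duality and \eqref{E:dim}.
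\end{proof}

We control the remaining degrees by a bound of Wan and Zhang \cite[\S1.1]{WZ}. If a closed subvariety of $\bA^M$ is defined by equations of degree at most $u$, then its compactly supported Betti numbers have sum less than $3(24u+12)^M$.

\begin{lemma}\label{L:zeta}
Let $P\in\Bun_H^\bn(k)$, with $Z_P$ non-empty. Then $a(P)=O(n)$, and the zeta function of $Z_P$ has at most $2^{O(n)}$ zeros and poles.
\end{lemma}

\begin{proof}
Geometrically $(kG)_P\simeq\pi_*O_Y$, which has degree at least $-en$ and no subbundle of positive degree. So it is filtered by line bundles of degree $O(n)$. It follows that, for each fixed representation $V$, all slopes of $V_P$ are $O(n)$ and $h^0(V_P)=O(n)$.

Let $V$ be the sum of $\Hom(kG\otimes kG,kG)$ and the inverses of the coordinate characters of $T_0$. Write its elements as $(\mu,(F_c))$. Let $v_0$ consist of the pointwise product and $F_c=1$. Its stabiliser in $H$ is $G$. On the closure $W$ of its orbit, $\mu$ is a commutative unital $G$-algebra structure, and
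\begin{equation}\label{E:disc}
\operatorname{disc}\mu=\prod_cF_c^{\,e-e/o(c)},
\end{equation}
where $o(c)$ is the order of the elements of $c$. Indeed, both sides transform in the same way under each $\lambda_s$.

An algebra $\mu$ of embedding dimension at most one has an inertia class $c\in\cC\cup\{1\}$. Among such algebras, each non-trivial class defines a closed subset. So those points of $W$ with embedding dimension at most one, and with $F_{c'}\neq0$ for all $c'\neq c$, form an open set $W^\circ$.

We claim that the points of $Z_P$ over any finite extension of $k$ are the sections $\sigma$ of $V_P$ with values in $W^\circ$ for which $\prod F_c$ has simple zeros. A cover gives such a section. Conversely, a section defines a generically \'etale $G$-cover $Y$. At a zero of $F_c$ it is locally obtained by extracting an $o(c)$-th root of a function, and by \eqref{E:disc} that function has a simple zero. So $Y$ is smooth of type $\bn$. Away from the zeros, $\sigma$ has finite stabiliser, so it lies in the open orbit and identifies $P$ with $P_Y$. This identification extends to $X$, since it does so on a faithful representation.

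Thus $\sigma$ ranges over a space of dimension $O(n)$. It is subject to equations of bounded degree, and to two open conditions. Each of these says that a section $\varphi(\sigma)$ of a bundle $E$ with slopes $O(n)$ vanishes nowhere, where $\varphi$ is polynomial of bounded degree. One comes from the ideal of $W\setminus W^\circ$, and the other from the first jet of $\prod F_c$.

Choose disjoint effective divisors $A_1,A_2$ of sufficiently large degree $O(n)$. Then $\varphi(\sigma)$ vanishes nowhere if and only if there are $\tau_i\in H^0(E^\vee(A_i))$ with $\tau_i(\varphi(\sigma))=1$. By Riemann--Roch, the solutions form an affine space whose dimension does not depend on $\sigma$. Adjoining the $\tau_i$ as variables therefore only rescales the zeta function, and the Wan--Zhang bound applies.
\end{proof}

\section{The abelian quotient}\label{S:ab}

Let $\Hur_\bm$ be the space of $G$-covers of a complex disc, of type $\bm$ and framed at a boundary point. Let $\Conf_\bm$ be the corresponding space of coloured configurations.

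\begin{theorem}[Landesman and Levy {\cite[Theorems 1.4.1 and 1.4.2]{LL1}}]\label{T:LL}
There are constants $I$ and $J$, depending only on $G$, such that the following hold when $\min m_c>Ii+J$.

(a) Adding a branch point with given monodromy near the boundary induces an isomorphism on $H_i(\Hur_\bm,\bZ)$.

(b) For each component $Z$ of $\Hur_\bm$, the map $H_i(Z,\bQ)\to H_i(\Conf_\bm,\bQ)$ is an isomorphism.
\end{theorem}

Landesman and Levy also treat punctured surfaces, in \cite{LL2}. We need a version with abelian coverings, and we deduce it from Theorem \ref{T:LL} by adapting an argument of Etingof and Gra\~na \cite{EG}. Recall that the coarse space of a component of $\Bun_T$ is a torsor under the abelian variety $\Jac(X)\otimes L$.

\begin{proposition}\label{P:top}
Let $U$ be the complement of a non-empty finite set in a compact Riemann surface $X$. Let $Z$ be a component of the space of $G$-covers of $U$ of type $\bm$, framed near a puncture. Suppose that $\min m_c$ is large.

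(a) The map $\pi_1(Z)\to H_1(X,\bZ)\otimes L$ given by the $T$-bundle is surjective.

(b) Let $\widetilde Z\to Z$ be a connected finite covering pulled back from $\Jac(X)\otimes L$. Then $H^i(\Conf_\bm(U),\bQ)\simeq H^i(\widetilde Z,\bQ)$ for $i\leq\delta_1\min m_c$, where $\delta_1=\delta_1(G)>0$.
\end{proposition}

\begin{proof}
(a) The lattice $L$ is generated by the types $\mathbf l$ of finitely many tuples which generate $G$ and have product $1$. By Theorem \ref{T:LL}(a), any one of these tuples can be gathered in a small disc. Carry the disc around a loop $\gamma$. The tuple returns conjugated, and the conjugation can be undone by a braid in the disc. This loop in $Z$ maps to $\gamma\otimes\mathbf l$.

(b) Cut $U$ into a disc along disjoint arcs which start at the framed puncture. Stratify $\widetilde Z$ by the number of branch points on each arc. Call a component of a stratum of codimension $l$ an \textit{$l$-cell}. Its faces are obtained by pushing one point off its arc, to the left or to the right. This defines a connected cubical complex $\Delta$, and a spectral sequence
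\[
E_1^{l,j}=\bigoplus_{l\text{-cells }x}H^j(x,\bQ)\ \Longrightarrow\ H^{l+j}(\widetilde Z,\bQ).
\]
We work where $l+j$ is at most a small multiple of $\min m_c$. The covering $\widetilde Z\to Z$ is trivial over the strata. So each cell is homotopy equivalent to a component of a Hurwitz space of the disc. By Theorem \ref{T:LL},
\[
E_2^{l,j}=H^l(\Delta,\bQ)\otimes H^j(\Conf_\bm,\bQ).
\]

The corresponding spectral sequence for $\Conf_\bm(U)$ is a direct summand of this one. Its cells are \textit{colourings}, that is, lists of the classes of the points on each arc, and its cubical differential is zero. So it suffices to show that a harmonic $l$-cochain $h$ on $\Delta$ depends only on the colouring. This is clear for $l=0$, and we use induction on $l$.

Fix an arc. The framing assigns to the first point on the arc a monodromy element of $G$, its \textit{label}. Pushing that point off to either side gives a bijection from the $(l+1)$-cells with label $g$ to the $l$-cells. Indeed, it removes a free generator from the fundamental group of a neighbourhood of the arcs and punctures, and on the disc it is the bijection of Theorem \ref{T:LL}(a) with $i=0$. Let $u_g$ and $u_g'$ be the inverses of these two bijections. They commute with the other face maps.

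Thus $\sigma_g=(u_g')^{-1}u_g$ permutes the cells and is chain homotopic to the identity. It carries a point with monodromy $g$ across the beginning of the arc. So it preserves colourings and conjugates the label by $g^{\pm1}$. Moreover $\sigma_gu_g'=u_g$, because exchanging two adjacent points with equal monodromy does not change a cover.

Since $h$ is harmonic, it is invariant under every $\sigma_g$, and hence $h\circ u_g=h\circ u_g'$. The terms involving the first position on the arc therefore cancel in both $dh$ and $d^*h$. It follows that $h\circ u_g$ is a harmonic $(l-1)$-cochain. By induction, on cells with a point on this arc, $h$ depends only on the colouring and the label. Invariance under the $\sigma_g$ removes the dependence on the label.
\end{proof}

We return to the finite field $k$. For $B\in\Bun_T^\bn(k)$, let $N(B)$ be the number of extensions with $T$-bundle $B$.

\begin{proposition}\label{P:ab}
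(a) For some $\delta=\delta(G,\ve)>0$, we have
\[
N(B)=N(\bn)/|\Bun_T^\bn(k)|+O_X(q^{(1-\delta)n}).
\]

(b) If $N(\bn)\neq0$, or if $n_c=je\cdot\#c$ for all $c$, then $N(\bn)\gg_Xq^n$.
\end{proposition}

\begin{proof}
Fix a closed point $x$, put $U=X\setminus x$, and divide the covers according to their inertia at $x$. Each part is a union of components of a Hurwitz stack of $U$, of type $\bm=\bn+O_X(1)$. The set $\Bun_T^\bn(k)$ is a torsor under $(\Jac(X)\otimes L)(k)$. By Lang's isogeny, a non-trivial character $\xi$ of this group gives a geometrically non-trivial local system $\cL_\xi$ of rank one.

The curve, the Hurwitz stack and the \'etale covering which defines $\cL_\xi$ all lift to the Witt vectors. On the ordered configuration space, the resulting local systems are tame along the relative normal crossings boundary of Fulton and MacPherson. So their cohomology may be computed over $\bC$ \cite[XIII]{SGA}.

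By Proposition \ref{P:top}, in degrees $i\leq\delta_1\min m_c$ each component has the cohomology of $\Conf_\bm(U)$, and has no cohomology with coefficients in $\cL_\xi$. The sums of all the Betti numbers are $O_X(2^{O(n)})$. This follows on refining the above stratification by the Fox--Neuwirth cells of the disc. Poincar\'e duality, the trace formula and Deligne's bounds now give
\[
\sum_BN(B)\xi(B)=O_X\big(2^{O(n)}q^{\,n-\delta_1\ve n/2}\big).
\]
As $q$ is large, this proves (a).

In the same way, a Frobenius-stable component of $\cH$ has, up to an error of this size, $|\Conf_\bn(U)(k)|$ points unramified at $x$, counted with automorphisms. By the squarefree sieve this number is $\gg_Xq^n$. Such a component exists if $N(\bn)\neq0$.

Suppose finally that $n_c=je\cdot\#c$. Use the smooth compactification of $\cH$ by twisted stable maps \cite{ACV}. Consider the covers which are trivial on $X$ and have one rational tail for each $s\neq1$ in $G(-1)$. On that tail the cover is induced by $s$ from $w^e=\prod_{i=1}^{je}(t-a_i)$, and it is attached by its canonical point over $\infty$. This locus is geometrically irreducible and Frobenius-stable. So the unique component containing it is Frobenius-stable.
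\end{proof}

\section{Equidistribution}\label{S:equi}

It remains to join bundles by lines, and to show that no mass escapes to very unstable bundles.

\begin{lemma}\label{L:red}
(a) The number of $P\in\Bun_H^\bn(k)$ with $a(P)\leq a$ is $O_X((1+a)^{\dim H})$. Also $|\Aut P|\gg_Xq^{a(P)}$.

(b) Above each $B\in\Bun_T^\bn(k)$ there is a bundle $P_B$ with $a(P_B)=O_X(1)$. Every $P$ above $B$ is joined to $P_B$ by two lines defined over $k$, on which the function $a$ is at most $O(a(P))+O_X(1)$.

(c) The sum of $1/|\Aut P|$ over the bundles above $B$ is independent of $B$ and $\bn$.
\end{lemma}

\begin{proof}
Let $\mathbb A$ be the adele ring of $K$, and $\mathbb O$ its ring of integral elements. We have $H^1(K,H')=0$ by \cite{H3}. Also $T$ satisfies the Hasse principle, since it splits over a cyclic extension. With Lang's theorem, this gives $\Bun_H(k)=H(K)\backslash H(\mathbb A)/H(\mathbb O)$, and likewise for $T$. It also shows that $H\to T$ is surjective on points over $K$, $\mathbb A$ and $\mathbb O$. Part (c) follows from the invariance of Haar measure.

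Fix a Borel subgroup of $H$ over $k$, a maximal split torus in it, and a uniformiser $t$ at a closed point $x$. By reduction theory \cite{H2}, every bundle has a representative $\xi\nu(t)$. Here $\xi$ lies in a fixed finite set of adelic points of the Borel subgroup, and $\nu$ is an antidominant cocharacter of the split torus. The root subbundles have degrees $|\langle\alpha,\nu\rangle|\deg x+O_X(1)$. Put $|\nu|=\deg x\sum_{\alpha>0}|\langle\alpha,\nu\rangle|$. Then $a(P)=|\nu|+O_X(1)$, and $P$ has $\gg_Xq^{|\nu|}$ unipotent automorphisms. This gives (a).

After enlarging the finite set, we may write $\nu=\nu_0+\nu_1$. Here $\nu_0$ is central, and $\nu_1$ is an integral combination of the coroots of fixed $k$-homomorphisms $\SL_2\to H'$, one for each simple relative root. The matrix $\operatorname{diag}(y,y^{-1})$ is a product of six elementary matrices with entries among $\pm1$ and $\pm y^{\pm1}$. Multiplying these entries by a parameter gives a line from $\xi\nu_0(t)$ to $\xi\nu(t)$. On this line $a\leq O(|\nu|)+O_X(1)$.

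Two bundles $\xi\nu_0(t)$ with the same $T$-bundle differ by an element of $H'(\mathbb A)$ supported at finitely many places. Since $H'$ is quasi-split and simply connected, this element is a product of points of two opposite maximal unipotent subgroups. Contracting each factor to $1$ by a cocharacter gives a line joining the two bundles. Up to a common central twist, which does not change $a$, there are only finitely many such pairs. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Every cover in $\cH$ has automorphism group equal to the centre $Z(G)$. Hence
\[
N(P)=|Z(G)|\cdot|Z_P(k)|/|\Aut P|.
\]
Fix $B$, and put $z_B=|Z(G)|\cdot|Z_{P_B}(k)|$. Lemma \ref{L:zeta} and \eqref{E:dim} give $z_B=O_X(2^{O(n)}q^n)$. Choose $\eta'\in(0,\eta)$ so small that the lines of Lemma \ref{L:red}(b) satisfy $a\leq\eta n$ whenever $a(P)\leq\eta'n$.

Let $P$ lie above $B$, and suppose first that $a(P)\leq\eta'n$. Consider the quotient of the zeta functions of $Z_P$ and $Z_{P_B}$. By Lemma \ref{L:zeta} it has $2^{O(n)}$ reciprocal zeros and poles. By Proposition \ref{P:fibres} and Deligne's bounds, they have absolute value at most $q^{(1-\eta)n}$. So
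\[
\big|N(P)-z_B/|\Aut P|\big|\leq2^{O(n)}q^{(1-\eta)n}.
\]

Suppose next that $a(P)>\eta'n$. Then \eqref{E:dim} and Lemmas \ref{L:zeta} and \ref{L:red}(a) give $N(P)=O_X(2^{O(n)}q^{(1-\eta')n})$. They also show that only $O_X(n^{\dim H})$ bundles have $N(P)\neq0$. By Lemma \ref{L:red}(a), the sum of $z_B/|\Aut P|$ over all such $P$ satisfies the same bound as $N(P)$.

Since $q$ is large, for some $\delta=\delta(G,\ve)>0$ we obtain
\[
\sum_{P\text{ above }B}\big|N(P)-z_B/|\Aut P|\big|=O_X(q^{(1-\delta)n}).
\]
By Lemma \ref{L:red}(c) and Proposition \ref{P:ab}(a), the number $z_B$ is independent of $B$ up to an error of the same form. Therefore
\[
\sum_P|N(P)-N(\bn)\mu_\bn(P)|=O_X(q^{(1-\delta)n}).
\]
Proposition \ref{P:ab}(b) allows us to divide by $N(\bn)$. Applied with $\ve=1/e$, it also gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
The measure $\mu_\bn$ comes from Haar measure on $H(\mathbb A)$. By Proposition \ref{P:group}(b), it is invariant under the product of the groups $\SL(V_\chi)(\mathbb A)$ for non-exceptional $\chi$. Once the determinants are fixed, the measure induced on the tuple $(E_\chi)$ is therefore the product of the measures coming from these groups. Each of them gives $E$ a mass proportional to $1/|\Aut E|$.
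\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Every realisable class lies in the image of $\theta$. The degree of a $T$-bundle over $k$ is a $k$-rational cocharacter. Applying this cocharacter to a divisor of degree one outside $\Spec O$ gives an element of $\ker\theta$ of the same degree. So $\theta$ maps each non-empty $\Bun_T^\bn(k)$ onto its full image, with fibres of equal size. The result now follows from Proposition \ref{P:ab}.
\end{proof}

\section{Further questions}\label{S:further}

We have not treated unbalanced types, and so our results do not cover the ordering by discriminant. In that ordering almost all the ramification should lie in the classes of least order, and one expects $H$ to be replaced by a group generated by fewer of the $\lambda_s$. This would agree with the failure of equidistribution anticipated in \cite{A}. The main obstacle is Lemma \ref{L:mobile}, since a cluster which omits some classes need not generate $G$.

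Large characteristic is used in Propositions \ref{P:group} and \ref{P:move} and in Lemma \ref{L:mobile}. Proposition \ref{P:ab} and the final count need $q$ to be large. It would be interesting to know what happens for the remaining primes $p\nmid e$.

Finally, the group $H$ is defined over $\bQ$. One may ask whether it also governs the rings of integers of tame $G$-extensions of a number field, together with their archimedean metrics. Such a statement would contain both equidistribution among realisable classes and equidistribution of shapes. Our proof depends on moving the branch points, and it says nothing about that case.

\end{document}
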